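# The $1/m_c^2$ correction to $B\to X_s\gamma$ at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $O(\alpha_s)$ correction to the non-perturbative $\lambda_2/m_c^2$ term in the $B\to X_s\gamma$ rate, which has been known only at lowest order. Two ingredients are new: the two-loop jet function of a massive charm loop at zero soft-gluon momentum, and the one-loop expansion of the soft function $g_{17}$ in the chromomagnetic operator. The result is analytic and holds at leading power in $m_c^2/m_b^2$ and $1-2E_0/m_b$, where $E_0$ is the photon energy cut. The term raises the rate by $(3.8\pm0.6)\%$, where the error reflects the scale dependence. The same scale variations give $2.5\%$ to $4.4\%$ at lowest order.

## 1 Introduction

The decay $B\to X_s\gamma$ constrains many extensions of the Standard Model, and its usefulness depends on the accuracy of the prediction. Greub and Hurth [1] reported the next-to-leading logarithmic value $BR=(3.38\pm0.33)\times10^{-4}$. It contains the effect of a soft gluon attached to the charm loop, found by Voloshin [2,3]:

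$$
\delta_V^{\rm LO}=-\frac19\,\frac{C_2}{C_7}\,\frac{\lambda_2}{m_c^2}\simeq+3\% . \tag{1}
$$

The perturbative rate is now known at NNLO, with the exact charm mass dependence of the dominant terms. The current prediction is $(3.54\pm0.14)\times10^{-4}$ for $E_0=1.6$ GeV [4]. The soft-gluon effect, however, still enters at lowest order in $\alpha_s$.

Equation (1) is the local part of a resolved-photon contribution [5]. The non-local remainder has been estimated with models [6,7]. At lowest order the scales of the Wilson coefficients and of $m_c$ are not fixed, and the first ambiguity alone reaches about 40% [7].

Bartocci, Böer, Brune and Hurth have recently supplied most of the framework for the next order: the anomalous dimension of the soft function [8], the factorization formula [9], and the hard function and two-loop jet function for $m_c\to0$ [10]. They identify the massive jet function as the missing ingredient. The massless result cannot be used for (1), which comes from the opposite limit.

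Here we compute the massive two-loop jet function in the limit needed for (1), together with the one-loop soft function. This gives the $O(\alpha_s)$ correction to (1), stated in eq. (24). We do not compute the two-loop jet function for general gluon momentum.

The experimental average is $(3.49\pm0.19)\times10^{-4}$ [4], so a 3% term with a large scale ambiguity will matter as the data improve.

Section 2 contains the three steps of the calculation. In section 3 we combine them and give numbers.

## 2 Next-to-leading order corrections to the charm loop

We use the operator basis of [1], in which $C_2\simeq1.1$ and $C_1\simeq-0.2$. The scheme is NDR with the standard Fierz-symmetric evanescent operators. Our notation is $d=4-2\epsilon$, $a_s=\alpha_s/4\pi$, $\bar u=1-u$, and

$$
l=\ln\frac{m_b}{\mu},\qquad L=\ln\frac{m_b^2}{m_c^2},\qquad \Delta=m_b-2E_0=\delta\, m_b .
$$

The $s$ quark moves along $n$ and the photon along $\bar n$, with $v=(n+\bar n)/2$. We work within the factorization formula of [5,9],

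$$
\frac{d\Gamma_{\rm res}}{dE_\gamma}\propto{\rm Re}\,H_7^*\int_0^1\! du\,H(u)\int\! d\omega_1\,\bar J(u,\omega_1)\int\! d\omega\,J(\omega)\,g_{17}(\omega,\omega_1). \tag{2}
$$

Here $u$ is the momentum fraction of the charm quark and $\omega_1$ is the light-cone momentum of the soft gluon. At lowest order the charm loop is the usual triangle,

$$
\int du\,\bar J^{(0)}\propto\frac{\Gamma(1+\epsilon)}{(m_c^2)^{1+\epsilon}}\Big\langle\Big(1-\frac{\omega_1}{M}\Big)^{-1-\epsilon}\Big\rangle_x,\qquad M=\frac{m_c^2}{m_b\,x_1x_2}, \tag{3}
$$

where $\langle\dots\rangle_x=24\int dx_1dx_2\,\theta(1-x_1-x_2)\,x_1x_2(\dots)$.

For $M,\Delta\gg\Lambda_{\rm QCD}$ the function $g_{17}$ can be expanded in local operators, and the first term is proportional to $\lambda_2$. We define $\delta_V$ as this term of (2), integrated over $E_\gamma>E_0$ and divided by the leading-power rate with the same cut. The quark jet function $J$ cancels in the ratio at $O(\alpha_s)$. Three sources of corrections remain:

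**1** • the one-loop hard function $H(u)$;

**2** • the two-loop jet function $\int du\,\bar J(u,0)$;

**3** • the one-loop coefficient of $\lambda_2$ in $g_{17}$, folded with (3).

Only their sum is finite and independent of the scheme.

### ad 1 • The hard function

This step is known [10]. In our scheme it reads

$$
H(u)=C_2\Big\{1+a_s\big[C_F\,h_0+C_F\,V(u)+C_A\,h_A(u)\big]\Big\}+\frac{a_s}{2}\,C_1V(u), \tag{4}
$$

with

$$
\begin{aligned}
h_0&=-2l^2+5l-6-\tfrac{\pi^2}{12},\\
V&=12l-18+3\Big(\tfrac{1-2u}{\bar u}\ln u-i\pi\Big)+\Big[2{\rm Li}_2(u)-\ln^2u+\tfrac{2\ln u}{\bar u}-(3+2\pi i)\ln u-(u\leftrightarrow\bar u)\Big],\\
h_A&=-2l^2-l\,(3+2\ln u\bar u-2\pi i)-\tfrac12\ln^2u-\ln^2\bar u+i\pi\ln u+\tfrac{\ln\bar u}{u}-{\rm Li}_2(u)+5+\tfrac{7\pi^2}{12}.
\end{aligned}
$$

The function $V$ is the vertex function of [11]. Equation (2.29) of [10] uses other evanescent operators and exceeds (4) by the constant $a_s(\frac23C_2-C_1)$. This is the finite change of $C_2$ between the two schemes [12].

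The infrared poles subtracted in (4) are those of the $b\to s$ current, plus

$$
-a_sC_A\Big[\frac1{\epsilon^2}+\frac1\epsilon\Big(-2l-\ln u\bar u+\frac32+i\pi\Big)\Big].
$$

We show in Step 2a that $\bar J^{(0)}(u,0)\propto12u^2\bar u$. With this weight,

$$
\langle\ln u\rangle=-\tfrac7{12},\quad\langle\ln\bar u\rangle=-\tfrac{13}{12},\quad\langle\ln^2u\rangle=\tfrac{37}{72},\quad\langle\ln^2\bar u\rangle=\tfrac{115}{72},
$$

$$
\langle u^{-1}\ln\bar u\rangle=-\tfrac53,\qquad\langle{\rm Li}_2(u)\rangle=\tfrac{\pi^2}6-\tfrac{127}{144},\qquad{\rm Re}\langle V\rangle=12l-\tfrac{50}3 .
$$

Hence ${\rm Re}\langle H\rangle=C_2\,[1+a_s(C_Fh_0+X_H)]$, where

$$
X_H=\Big(\frac{C_1}{C_2}-\frac1{N_c}\Big)\Big(6l-\frac{25}3\Big)+C_A\Big(-2l^2+\frac{19}3l-\frac{215}{36}+\frac{5\pi^2}{12}\Big). \tag{5}
$$

The $b\to s\gamma$ amplitude contains the same factor $1+a_sC_Fh_0$. We normalize it with the pole mass and write it as $(1+a_sC_Fh_0)\,\hat C_7$. With the constants $r_2,r_8$ of [13],

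$$
\hat C_7=C_7^{\rm eff}\big[1+a_sC_F(8l-4)\big]+a_s\Big[C_2\big(r_2+\tfrac{416}{81}l\big)+C_8^{\rm eff}\big(r_8-\tfrac{32}9l\big)\Big]. \tag{6}
$$

This coefficient is independent of $\mu$ to the order considered.

### ad 2 • The two-loop jet function

By charge conjugation only the axial part of the $u$-integrated current contributes. We need the photon–gluon matrix element of $(\bar cW)\,n\!\!\!/\,\gamma_5T^a(W^\dagger c)$, where $W$ is the Wilson line along $n$. The integrands may be expanded in the soft momentum, because all other momentum regions are scaleless. The soft gluon then becomes a constant background field.

The contributing helicities make the photon and gluon fields self-dual together. In such a background, spinor and vector propagators reduce to scalar ones [14]. Dunne and Schubert used this for the two-loop QED effective action [15]. We apply the same idea to the colour-octet current.

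**2a: Reduction to scalar propagators.** We work in Euclidean space with $m_c=1$ and $\Pi=-i\partial+A$. The photon field strength is $F\propto(q\wedge e')\,e^{iqx}$ and the gluon field strength is $B=n\wedge e$. The vectors $e,e'$ are transverse and null, with $e\cdot e'\neq0$. Put $f=F_{\mu\nu}B_{\mu\nu}$.

One chiral block of $\gamma_\mu\gamma_\nu$ is $\delta_{\mu\nu}+i\eta^i_{\mu\nu}\tau^i$, with Pauli matrices $\tau^i$ and 't Hooft symbols $\eta^i$. We choose the block in which the $\eta^i$ commute with $F$ and $B$ and are orthogonal to them. The Dirac operator intertwines the two blocks, so the axial current is proportional to

$$
{\rm tr}\Big([\Pi_\mu,G]+i\eta^i_{\mu\nu}\tau^i\{\Pi_\nu,G\}\Big)(0,0),\qquad G=\big(1+\Pi^2+i\eta^i_{\mu\nu}\tau^i\,\Pi_\mu\Pi_\nu\big)^{-1}. \tag{7}
$$

We call the two terms, contracted with $n_\mu$, $\Phi$ and $\Psi$. In the background the spin term of $G$ vanishes.

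The quantum gluon $a_\mu$ couples through

$$
\mathcal V=\{\Pi_\mu,a_\mu\}\quad\text{and}\quad\tau^i\chi^i,\qquad\chi^i=i\eta^i_{\mu\nu}[\Pi_\mu,a_\nu].
$$

The $a^2$ vertices give scaleless tadpoles. In background Feynman gauge the gluon propagator is $g^2\mathcal K^{-1}$, with $\mathcal K_{\mu\nu}=\Pi^2\delta_{\mu\nu}+2[\Pi_\mu,\Pi_\nu]$. The identity $\mathcal K\,\eta^i\Pi=\eta^i\Pi\,\Pi^2$ gives

$$
\langle\chi^i(x)\chi^j(y)\rangle=g^2\delta^{ij}\delta(x-y),\qquad\langle a_\mu\chi^i\rangle=ig^2\eta^i_{\mu\nu}\Pi_\nu\,\Pi^{-2}. \tag{8}
$$

We keep $a_\mu$ and the spin algebra four-dimensional (dimensional reduction) and convert to NDR in Step 2e.

Consider a quark with field strength $\mathbb F=F+bB$ and let $z=x-y$. The Gaussian average of the two gauge phases over paths gives, through order $FB$,

$$
K_t(x,y)\equiv\langle x|e^{-t\Pi^2}|y\rangle=\frac{e^{-z^2/4t}}{(4\pi t)^{d/2}}\;e^{-i\int_y^xA}\,(1+b\,c_t),
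$$

$$
c_t=-\int_0^1du\,u\bar u\,e^{iq(y+uz)}\,(t^2f+tY),\qquad Y=(Fz)\cdot(Bz)=\tfrac14f\,z_{(4)}^2 . \tag{9}
$$

Here $f$ and $Y$ are taken at the origin, and $z_{(4)}$ is the four-dimensional part of $z$. For $q\to0$ this is the familiar constant-field expansion. Acting on $K_t$ from the left or from the right, $\Pi$ becomes respectively

$$
\frac{iz}{2t}-\int_0^1\! du\,u\,\mathbb F(y+uz)z-ib\,\partial_xc_t,\qquad\frac{iz}{2t}+\int_0^1\! du\,\bar u\,\mathbb F(y+uz)z+ib\,\partial_yc_t .
$$

In momentum space the $c_t$ term of (9) is

$$
-u\bar u\,t^2f\,\big(3-tp_{(4)}^2\big)\,e^{-tp^2}, \tag{10}
$$

with momenta $p+uq$ and $p-\bar uq$ at the two ends of the line.

At one loop $\Psi=0$ and $\Phi=-\frac13\,n\!\cdot\!q\,bf\,\Gamma(1+\epsilon)/(4\pi)^{d/2}$. Since $n^2=0$, the parameter $u$ in (10) is the momentum fraction. The axial and vector currents therefore carry the weights $6u\bar u$ and $\pm6u\bar u(u-\bar u)$. The photon that interferes with $O_7$ is left-handed, like the charm quark, and the $q\bar q\to\gamma$ amplitude is proportional to the fraction of the parton with the photon's handedness. This fixes the sign and gives the weight $12u^2\bar u$ used in Step 1.

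**2b: Colour and integrals.** Take $B$ in a Cartan direction. At two loops the quark line through the current has charge $b_1$, the other quark line has charge $b_2$, and the gluon has $b_3=b_1-b_2$. Their scalar propagators are $G_1,G_2,D_3$, with proper times $t_1,t_2,t_3$. Each graph has the form $b_1M_1+b_2M_2$, and the colour sum gives

$$
C_F\,(M_1+M_2)-\tfrac12C_A\,M_2 . \tag{11}
$$

We quote $M_{1,2}$ relative to the one-loop result, in units of $N_\epsilon=a_se^{\epsilon\gamma_E}\Gamma(1+\epsilon)(\mu^2/m_c^2)^\epsilon$. Define $U=t_1t_2+t_1t_3+t_2t_3$, $\rho=t_1t_2t_3/U$ and

$$
[\![X]\!]=\frac1{\Gamma(1+\epsilon)^2}\int dt_1dt_2dt_3\,U^{-d/2}e^{-t_1-t_2}X .
$$

Substituting $t_1=T\xi$, $t_2=T\bar\xi$, $t_3=T\xi\bar\xi w/\bar w$ gives $\rho=T\xi\bar\xi w$. With Euler's beta function $\mathrm B$,

$$
[\![T^k\xi^i\bar\xi^jw^p\bar w^{p'}]\!]=\frac{\Gamma(k-1+2\epsilon)}{\Gamma(1+\epsilon)^2}\,\mathrm B(i+\epsilon,j+\epsilon)\,\mathrm B(p+1,p'+1-\epsilon). \tag{12}
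$$

All two-loop integrals below reduce to this formula.

**2c: Graphs without the Wilson line.** In $\Phi$ the factor $n\cdot q$ is explicit, so constant fields suffice. The contact term in (8) gives $3\Phi_0$, where

$$
\Phi_0=\frac{b_2}\epsilon-\frac{b_1(1+\epsilon)}{\epsilon(1-\epsilon)}
$$

is the $f$ term of $G_1^2(0,0)\,G_2(0,0)$.

The $\langle\mathcal V\mathcal V\rangle$ term is the derivative of a vacuum graph with respect to the squared mass of line 1. After integration by parts, the $\delta_{\mu\nu}$ part of the gluon propagator gives the insertion

$$
2\Pi_1^2+2\Pi_2^2-\Pi_3^2-\tfrac12\big((\mathbb F_1+\mathbb F_2)z\big)^2 .
$$

Its spin part $2it_3b_3B_{\mu\nu}$ gives $-2b_3t_3Y(1/t_1-1/t_2)$. The terms in which $\Pi_i^2$ cancels a propagator add up to $-\Phi_0$. Using $\langle z_\mu z_\nu\rangle=2\rho\,\delta_{\mu\nu}$, we find $\Phi=2\Phi_0+\Phi_1$ with

$$
\Phi_1=\Big[\!\!\Big[(2-4t_1)\sum_{i=1,2}b_i(t_i^2+2\rho t_i)+24\rho t_1\Big(b_1+b_2+b_3t_3\Big(\frac1{t_1}-\frac1{t_2}\Big)\Big)\Big]\!\!\Big]. \tag{13}
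$$

The on-shell mass counterterm is $-(6/\epsilon+10)\,m_c^2$ in these units. It contributes $(6/\epsilon+16)\,b_1$.

In $\Psi$ the $\langle\chi\chi\rangle$ term drops out of the spin trace. Mirror graphs are equal by charge conjugation. Equation (8) replaces $\mathcal V$ by $-2ig^2\eta^i_{\alpha\beta}\Pi_\alpha D_3\Pi_\beta$, so

$$
\Psi_\mu=8g^2\eta^i_{\mu\nu}\eta^i_{\alpha\beta}\,\{\Pi_\nu,G_1Z_\alpha\Pi_\beta G_1\}(0,0)-12g^2\!\int\! d^dx\,G_1G_2\,\Pi_\mu D_3, \tag{14}
$$

where $Z_\alpha(x,y)=(G_2\Pi_\alpha)(x,y)\,D_3(x,y)$. Put

$$
\sigma=\frac{t_2t_3}{t_2+t_3},\qquad r_{2,3}=\frac{\sigma}{t_{2,3}},\qquad t_0=t_1+\sigma,\qquad s=\frac{\sigma}{t_0}=\bar\xi w .
$$

By (9), lines 2 and 3 merge into one heat kernel $K_\sigma$ of charge $b_1$:

$$
Z_\alpha\to\frac{r_2K_\sigma\Pi_\alpha+R_\alpha K_\sigma}{[4\pi(t_2+t_3)]^{d/2}} .
$$

The first term is annihilated by $\eta^i_{\alpha\beta}\Pi_\alpha\Pi_\beta=0$. Up to a total derivative that is annihilated in the same way,

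$$
R_\alpha=\tfrac12(b_2-r_2b_1)(Bz)_\alpha+r_3\!\int_0^1\! du\,\bar u\,\big(F(y+uz)z\big)_\alpha-r_3b_2\,c_{t_2}\frac{iz_\alpha}{2\sigma}. \tag{15}
$$

What remains is a one-loop trace of length $t_0$. We treat the three terms of (15) and then the last term of (14), omitting the factor $(4\pi t_0)^{-d/2}$.

(i) The matrix $\eta^iB$ is symmetric and traceless. We therefore need only the corresponding part in $\lambda,\beta$ of

$$
\{\Pi_\nu,K_{t'}[x_\lambda,K_\sigma]\Pi_\beta K_{t''}\}\to\mathcal A\,(\partial_\lambda F_{\nu\beta}+\partial_\beta F_{\nu\lambda}),\qquad t'+t''=t_1 .
$$

The contraction with $\eta\eta B$ is $-3\mathcal A\,\partial_\mu f$, by the Bianchi identity. To find $\mathcal A$, contract $\lambda,\beta$ with a null vector $\zeta$ and insert the photon at the fraction $\vartheta$ of the loop. At the fraction $y$ one has $\zeta\cdot p=\zeta\cdot q\;h(y)$, with $h(y)=\theta(y-\vartheta)-1+\vartheta$. For $y>y'$,

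$$
\int_0^1d\vartheta\,h(y)h(y')=\tfrac13-y+\tfrac12(y^2+y'^2).
$$

It follows that

$$
\int dt''\mathcal A=2it_0^2\int_0^{\bar s}\!dy'\!\int_{y'}^{y'+s}\!dy\,\Big[\tfrac13-y+\tfrac12(y^2+y'^2)\Big]=\tfrac i6\,t_0^2\,s\bar s^2(2\bar s-s),
$$

$$
\Psi_{\rm i}=-6\,[\![(b_2-r_2b_1)\,t_0^2\,s\bar s^2(2\bar s-s)]\!].
$$

(ii) The second term of (15) is $\frac12r_3F(y+z/3)z$, and it needs $b_1B$ from the rest of the loop. The trace has the form $\mathcal A'\delta_{\nu\kappa}B_{\lambda\beta}$, where $\lambda$ and $\kappa$ belong to $y+z/3$ and $z$. It contracts to $\frac32\mathcal A'\partial_\mu f$. Wick's theorem gives $\int dt''\mathcal A'=-\frac i3t_0^2s\bar s^2(2-s)$, so

$$
\Psi_{\rm ii}=-6\,[\![r_3b_1\,t_0^2\,s\bar s^2(2-s)]\!].
$$

Both terms are finite, and

$$
\Psi_{\rm i}+\Psi_{\rm ii}=6\int_0^1\! d\xi\,dw\;\xi w\,\big[b_1(4\xi w-2+\bar\xi w)-b_2(2-3\bar\xi w)\big]=-2b_2 .
$$

(iii) Between momenta $p\pm q/2$, the third term of (15) is

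$$
\tfrac16r_3b_2f\,p_\alpha\,(t_2^2+3t_2\sigma-t_2\sigma^2p^2)\,e^{-\sigma p^2}.
$$

Antisymmetry in $\alpha,\beta$ selects $-q_\beta/2$ from $\Pi_\beta$. The average over $p$ has variance $1/2t_0$, and $\eta^i_{\mu\nu}\eta^i_{\alpha\beta}\delta_{\nu\alpha}=(1-d)\delta_{\mu\beta}$. Hence

$$
\Psi_{\rm iii}=-2(d-1)\,b_2\,[\![\bar w\,(t_2^2+3\rho t_2)]\!].
$$

(iv) In the last term of (14) the photon phases cancel, and only the gradient of $c_t$ contributes:

$$
\Psi_{\rm iv}=-3\sum_{i=1,2}b_i\,[\![\bar w\,(t_i^2+3\rho t_i)]\!].
$$

By (12), $[\![\bar w(t_i^2+3\rho t_i)]\!]=1/2\epsilon+O(\epsilon)$. The pole comes from $t_i^2$ alone. The four-dimensional form of $Y$ has thus been used only in finite terms.

**2d: Graphs with the Wilson line.** The Wilson line adds the commutator of $n\cdot a/n\cdot\ell$ with the current, where $\ell$ is the gluon momentum. A commutator vanishes for equal charges, so $M_1=-M_2$.

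We have $B_{\mu\nu}n_\nu=0$ and $n_\mu n_\alpha\eta^i_{\mu\nu}\eta^i_{\alpha\beta}=-n_\nu n_\beta$. With the gluon absorbed at $y$, the terms from $\Psi$ and $\Phi$ add up to $4g^2\int G_1G_2D_3\,\mathcal B$, where

$$
\mathcal B=n\cdot(p_1+p_2)\big|_0-\frac{n\cdot q}{n\cdot\ell}\;n\cdot(p_1+p_2)\big|_y .
$$

All gauge phases cancel, so $M_2$ comes from (10) on line 2, with $p_1=p+\ell+uq$. Set $n\cdot q=1$, $P=n\cdot p$ and $Q=n\cdot\ell$. Then

$$
\mathcal B=2(P+u)(1-1/Q)+Q-2 .
$$

The Gaussian weight has means $P=-u\xi w$ and $Q=-u\bar w$. Its covariances per component are $t_2\langle pp\rangle=(1-\xi w)/2$ and $t_2\langle p\ell\rangle=-\bar w/2$. Since $n^2=0$, at most one contraction can end on $\mathcal B$. Therefore

$$
\big\langle(3-t_2p_{(4)}^2)\,\mathcal B\big\rangle=(1+2\xi w)\,\mathcal B_{\rm mean}+2u\,\xi w\,(1-\xi w-\bar w/2).
$$

Integrating over $u$ with the weight $u\bar u$ gives

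$$
M_2^W=2\Big[\!\!\Big[t_2^2\Big\{(1+3\xi w)\Big(1-\xi w-\frac{\bar w}2\Big)+2(1+2\xi w)\Big(\frac{1-\xi w}{\bar w}-1\Big)\Big\}\Big]\!\!\Big]. \tag{16}
$$

**2e: The sum.** Evaluating these expressions with (12), we obtain:

| Term | $M_1$ | $M_2$ |
|---|---|---|
| $\Phi_1$ | $2/\epsilon-5$ | $-2/\epsilon+9$ |
| $2\Phi_0$ | $-2/\epsilon-4$ | $2/\epsilon$ |
| mass counterterm | $6/\epsilon+16$ | $0$ |
| $\Psi_{\rm i}+\Psi_{\rm ii}$ | $0$ | $-2$ |
| $\Psi_{\rm iii}$ | $0$ | $-3/\epsilon+2$ |
| $\Psi_{\rm iv}$ | $-3/(2\epsilon)$ | $-3/(2\epsilon)$ |
| Wilson line | $-M_2^W$ | $-4/\epsilon^2+5/(6\epsilon)-68/9$ |

Thus $M_1+M_2=16$ and $M_2=-4/\epsilon^2-11/(3\epsilon)+13/9$.

The first number can be checked against the literature. The anomalous Ward identity relates the Abelian part to the amplitude for a pseudoscalar Higgs boson to decay into two photons. With the pole mass, that amplitude is [16]

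$$
1+\tau\Big(\frac13+\frac{16}9\frac{\alpha_s}\pi\Big)+O(\tau^2),\qquad\tau=\frac{m_A^2}{4m^2}.
$$

The relative correction to the term linear in $\tau$ is $16\,C_Fa_s$, in agreement with our result.

Dimensional reduction differs from NDR by graphs with $\epsilon$-scalars, which survive only in divergent one-loop subgraphs. The mass shift has been removed by on-shell renormalization. The photon and background-gluon vertices cancel against self-energies by the Ward identities. What is left is $a_s(C_F-C_A/2)$ from the current vertex and $-a_sC_F$ from the remaining self-energy. We therefore add $a_sC_A/2$ to reach NDR, in which the axial current is normalized like the vector current.

The unrenormalized jet function, expressed through the pole mass, is then

$$
\frac{\int du\,\bar J^{(1)}(u,0)}{\int du\,\bar J^{(0)}(u,0)}=N_\epsilon\Big[16\,C_F+C_A\Big(\frac2{\epsilon^2}+\frac{11}{6\epsilon}-\frac29\Big)\Big]. \tag{17}
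$$

### ad 3 • The soft function

The operator defining $g_{17}$ is [5]

$$
(\bar hS_n)(tn)\,\Gamma^\alpha\,(S_n^\dagger S_{\bar n})(0)\,(S_{\bar n}^\dagger\, gG_{\alpha\bar n}S_{\bar n})(r\bar n)\,(S_{\bar n}^\dagger h)(0),
$$

where $\Gamma^\alpha$ is a transverse spin matrix. The first factor belongs to the conjugate amplitude.

Soft gluons do not change $\Gamma^\alpha$, and the chromoelectric operator has no forward matrix element. We can therefore match in a constant chromomagnetic field, for which $B_{\alpha n}=-B_{\alpha\bar n}$.

The heavy quarks are Wilson lines along $v$. All lines lie in the $(n,\bar n)$ plane, and the background potential can be chosen transverse to it. The fundamental contour has three parts: the incoming quark ("in"), the segment from $0$ to $tn$ ("$n$"), and the conjugate quark ("out").

Two points are separated by $z_1n+z_2\bar n$, taken as later minus earlier on the closed time path. The propagator between them is

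$$
D=(4\pi)^{-d/2}\,\Gamma(1-\epsilon)\,(iz_1)^{\epsilon-1}(iz_2)^{\epsilon-1}.
$$

We put $\theta=it$, $R=ir$, $\tilde R=e^{-i\pi}R$, and

$$
c(X)=a_se^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Gamma(1-2\epsilon)(\mu X)^{2\epsilon}.
$$

Exchanges within the fundamental contour are those of the leading shape function [17]. The pairs (in, $n$) and ($n$, out) each give $-c(\theta)/\epsilon^2$, and (in, out) gives $2c(\theta)/\epsilon$. The two pairs containing "in" enclose the field strength, so their colour factor is $C_F-C_A/2$. The sum is the leading shape function plus

$$
\tfrac12C_A\,c(\theta)\Big(\frac1{\epsilon^2}-\frac2\epsilon\Big). \tag{18}
$$

The remaining gluons start on the adjoint segment from $0$ to $r\bar n$, or on the field strength itself. In the second case the background sits on the gluon propagator. The propagator $\mathcal K^{-1}$ of Step 2a gives, in Euclidean notation and with $B$ in the adjoint representation,

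$$
\langle\delta G_{\alpha\bar n}(x)\,a_\mu(y)\rangle=ig^2D\,\big[(\bar n\cdot z)B_{\alpha\mu}-\tfrac12\bar n_\mu B_{\alpha z}\big].
$$

For a line $y=y_1n+y_2\bar n$ the two attachments add up to

$$
\pm\frac{g^2C_A}2\int\Big\{2\,dy_1\!\int_0^r\!dr'\,D(r'\bar n,y)+D(r\bar n,y)\,\big[2y_1dy_2+(r-y_1-y_2)\,dy_1\big]\Big\},
$$

with the upper sign for "in". The three lines give

$$
\begin{aligned}
\text{in:}&\quad-\tfrac12C_A\,c(R)\Big(\frac1{\epsilon^2}+\frac1\epsilon\Big),\\
n\text{:}&\quad-\tfrac12C_Aa_s\Big[e^{\epsilon\gamma_E}\Gamma(1-\epsilon)(\mu^2\theta\tilde R)^\epsilon\Big(\frac2{\epsilon^2}+\frac1\epsilon\Big)+\frac\theta{\tilde R}\Big],\\
\text{out:}&\quad-\tfrac12C_Aa_s\int_0^\infty\!\frac{d\lambda}{\theta+\lambda}\Big[2\ln\Big(1+\frac{\tilde R}\lambda\Big)+\frac{\tilde R-\theta}{\lambda+\tilde R}\Big].
\end{aligned} \tag{19}
$$

The last integral equals $\pi^2/3-2{\rm Li}_2(1-\tilde R/\theta)+\ln(\tilde R/\theta)$.

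The bare chromomagnetic matrix element is $(1-a_sC_A/\epsilon)\,\lambda_2(\mu)$ [18]. We combine this factor with (18) and (19), and write $\ell_X=\ln(\mu Xe^{\gamma_E})$. The $C_F$ term is that of the leading-power rate and cancels in $\delta_V$. The coefficient of $a_sC_A$ is

$$
-\frac1{\epsilon^2}-\frac{\ell_R+\ell_{\tilde R}+3}\epsilon-\ell_R^2-\ell_{\tilde R}^2-\ell_R-\ell_{\tilde R}-2\ell_\theta-\frac{\pi^2}4-{\rm Li}_2\Big(1-\frac\theta{\tilde R}\Big)-\frac\theta{2\tilde R}. \tag{20}
$$

It remains to fold (20) with the kernel (3) and to impose the cut. In position space, (3) is an average over $R$ with the weight $(MR)^\epsilon e^{-MR}$, followed by $\langle\dots\rangle_x$. The variable $\ln x_1x_2$ has mean $-13/6$ and variance $133/36-\pi^2/3$. With $L_s=L-l-13/6$ this gives

$$
\langle\ell_R\rangle=L_s+\epsilon\,\frac{\pi^2}6,\qquad\langle\ell_R^2\rangle=L_s^2+\frac{133}{36}-\frac{\pi^2}6 .
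$$

The cut replaces $\theta^\eta$ by $\Delta^{-\eta}/\Gamma(1-\eta)$, so $\ell_\theta\to\ln(\mu/\Delta)$. The last term of (20) is proportional to $\delta'(\omega)$ at each $\omega_1$. We integrate over $\omega$ first, and it then drops out for $\Delta>0$. For the dilogarithm we use

$$
{\rm Li}_2(1-y)=\frac{\pi^2}6-\int\frac{d\eta}{2\pi i}\,\frac{\pi^2\,y^\eta}{\eta\sin^2\pi\eta},\qquad0<{\rm Re}\,\eta<1 .
$$

The average over $R$ replaces $\tilde R^{-\eta}$ by $e^{i\pi\eta}M^\eta\,\Gamma(1-\eta)$. The two gamma functions cancel, and ${\rm Li}_2(1+M/\Delta)$ remains. The real part of the renormalized soft correction is therefore

$$
X_S=C_A\Big[-2L_s^2-2L_s+2l+2\ln\delta-\frac{133}{18}+\frac{13\pi^2}{12}-I\Big],\qquad I=\Big\langle{\rm Re}\,{\rm Li}_2\Big(1+\frac M\Delta\Big)\Big\rangle_x . \tag{21}
$$

## 3 The $1/m_c^2$ correction to the branching ratio

We first check the poles. Put $L_c=\ln(\mu^2/m_c^2)=L-2l$. The coefficients of $a_sC_A$ from the three steps are

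$$
\begin{aligned}
\text{hard:}&\quad-\frac1{\epsilon^2}-\frac1\epsilon\Big(-2l+\frac{19}6+i\pi\Big),\\
\text{jet:}&\quad\frac2{\epsilon^2}+\frac1\epsilon\Big(2L_c+\frac{11}6\Big),\\
\text{soft:}&\quad-\frac1{\epsilon^2}-\frac1\epsilon\big(2L_s+3-i\pi\big).
\end{aligned}
$$

They sum to zero, including the dependence on $m_c$, the rational terms and the phase. This tests Steps 2 and 3 against the independently known hard function.

The $O(\epsilon)$ term of $\langle\ell_R\rangle$ multiplies a soft pole and leaves $-a_sC_A\pi^2/3$. In the $\overline{\rm MS}$ scheme this term belongs to the counterterm of the jet function. Adding it to the finite part of (17), we find the renormalized two-loop correction $a_sX_J$, with

$$
X_J=16\,C_F+C_A\Big[L_c^2+\frac{11}6L_c-\frac29-\frac{\pi^2}6\Big]. \tag{22}
$$

The three steps combine to

$$
\delta_V=-\frac{\lambda_2(\mu)}{9m_c^2}\,{\rm Re}\frac{C_2}{\hat C_7}\,\big[1+a_s(X_H+X_J+X_S)\big].
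$$

We now convert to the running mass $\bar m_c(\mu_c)$. We also trade $\lambda_2(\mu)$ for the measured hyperfine splitting [18],

$$
\lambda_2^{\rm hf}\equiv\tfrac14(M_{B^*}^2-M_B^2)=\lambda_2(\mu)\big[1+2a_s\big(C_F+C_A(1-l)\big)\big]. \tag{23}
$$

This gives our main result:

$$
\boxed{\;\delta_V=-\frac19\,\frac{\lambda_2^{\rm hf}}{\bar m_c^2(\mu_c)}\;{\rm Re}\frac{C_2(\mu)}{\hat C_7}\;\Big[1+\frac{\alpha_s}{4\pi}\,(X_c+X_b)\Big]\;} \tag{24}
$$

where

$$
X_c=C_F\Big(8-6\ln\frac{\mu_c^2}{m_c^2}\Big),
$$

$$
X_b=-2C_F+\Big(\frac{C_1}{C_2}-\frac1{N_c}\Big)\Big(6l-\frac{25}3\Big)+C_A\Big[-L^2+\frac{17}2L+2\ln\delta+\frac{4\pi^2}3-\frac{743}{36}-I\Big].
$$

The explicit logarithms cancel the running of $\bar m_c$ and of $C_2$, so (24) is independent of $\mu_c$ and $\mu$ at $O(\alpha_s)$. For $m_c^2\ll m_b\Delta$ one has $I\to\pi^2/6$.

For the numbers we take $m_b=4.6$ GeV, $E_0=1.6$ GeV and $\lambda_2^{\rm hf}=0.120\ {\rm GeV}^2$. Inside $X_b$ we use $m_c=1.27$ GeV. Then $L=2.57$, $\delta=0.30$ and $I\simeq2.1$, and the last bracket of $X_b$ is $3.3$.

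Equation (6) gives $\hat C_7\simeq-0.365$ at $\mu=4.2$ GeV, for $C_7^{\rm eff}=-0.31$, $C_8^{\rm eff}=-0.15$, ${\rm Re}\,r_2=-4.3$ and ${\rm Re}\,r_8=1.96$. We hold it fixed. The coefficients $C_{1,2}$ are from [11], and the charm masses follow [7].

| $\mu$ [GeV] | $\alpha_s$ | $C_1$ | $C_2$ | $X_b$ | $C_2(1+a_sX_b)$ |
|---|---|---|---|---|---|
| 2.1 | 0.286 | −0.295 | 1.137 | 9.4 | 1.38 |
| 4.2 | 0.224 | −0.190 | 1.081 | 11.2 | 1.30 |
| 8.4 | 0.186 | −0.113 | 1.045 | 12.5 | 1.24 |

| $\mu_c$ [GeV] | $\alpha_s$ | $\bar m_c$ [GeV] | $1/\bar m_c^2$ [GeV$^{-2}$] | $(1+a_sX_c)/\bar m_c^2$ [GeV$^{-2}$] |
|---|---|---|---|---|
| 1.3 | 0.385 | 1.26 | 0.630 | 0.826 |
| 1.5 | 0.35 | 1.19 | 0.706 | 0.843 |
| 1.7 | 0.33 | 1.14 | 0.769 | 0.856 |

The second table shows the $\pm10\%$ ambiguity from the charm mass scale shrinking to $\pm2\%$.

Multiplying the last columns of the two tables gives $\delta_V=4.0\%$ at the central scales, with a range of $3.7\%$ to $4.3\%$. Using $\alpha_s(\mu)$ throughout (24) instead gives $3.7\%$, with a range of $3.2\%$ to $4.2\%$. The two prescriptions differ at $O(\alpha_s^2)$, and we quote their envelope:

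$$
\delta_V=(3.8\pm0.6)\% . \tag{25}
$$

At lowest order the central value is $3.3\%$. Varying $\mu_c$ and the scale of $C_2C_7$ in the interference term over the same intervals gives $2.5\%$ to $4.4\%$.

The prediction of [4] contains about $+3\%$ for the whole resolved $(O_{1,2},O_7)$ contribution, local and non-local. Equation (25) for the local part alone points to an upward shift of the branching ratio of the order of 1%. A precise update requires the correlated inputs of [4], and we do not attempt it.

The error in (25) reflects only the scale dependence. Two further effects lie outside the calculation:

- The $O(\alpha_s)$ coefficient has corrections of relative order $m_c^2/m_b^2$ and $\delta$, as does the framework (2). They need not be small, because the typical value of $M$ is $e^{13/6}m_c^2/m_b\simeq3$ GeV.
- Higher terms in $\Lambda_{\rm QCD}/M$ form the non-local remainder, which is still known only at lowest order [6,7]. Its $O(\alpha_s)$ correction requires the two-loop jet function at $\omega_1\neq0$.

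## 4 Summary

We have extended the $1/m_c^2$ correction to $B\to X_s\gamma$ to next-to-leading order. The new ingredients are the massive two-loop jet function at zero gluon momentum, eq. (22), and the one-loop soft function, eq. (20). The Abelian part reproduces a known two-loop amplitude, and all poles cancel against those of the known hard function.

The result, eq. (24), fixes the scales and the charm mass scheme that were left open in (1). It gives a correction of $(3.8\pm0.6)\%$ to the rate, with a scale range about 40% narrower than at lowest order.
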